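\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\FCCS}{\mathrm{CCS}_f}
\newcommand{\mv}[1]{\xrightarrow{\,#1\,}}
\newcommand{\pc}{\mathbin{\|}}
\newcommand{\lm}{\mathbin{\lfloor\!\lfloor}}
\newcommand{\cm}{\mathbin{|}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\SOS}[2]{\frac{\displaystyle #1}{\displaystyle #2}}
\spnewtheorem{assumption}{Assumption}{\bfseries}{\rmfamily}

\begin{document}

\title{When Does One Binary Operator Suffice to Finitely Axiomatise Parallel Composition?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Aceto, Castiglioni, Fokkink, Ing\'olfsd\'ottir and Luttik state that no binary operator meeting three natural assumptions can be added to CCS so as to make bisimilarity finitely axiomatisable. We show that this statement is false. One of their operators defines both the left merge and the communication merge, and it yields a finite axiomatisation that is complete even for open terms. We then give a short proof of the corrected theorem. The first two assumptions leave 81 operators, up to bisimilarity. Exactly 14 of them yield a finite ground-complete axiomatisation. The negative result for the other 67 follows from one family of equations and one invariant, and the third assumption is not needed.
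\end{abstract}

\section{Introduction}

This paper concerns the following question, studied in~\cite{ACFIL22}: \emph{can a single auxiliary binary operator make bisimilarity finitely axiomatisable over CCS?} Throughout, CCS stands for the fragment without recursion, restriction and relabelling.

The main theorem of~\cite{ACFIL22} gives a negative answer for all operators that meet three assumptions. Our aim was a simpler proof of that theorem. No proof of it at full strength is possible, because it is false. We give a counterexample, determine exactly the operators for which its ground-complete form holds, and prove it for all of those by a short argument.

\subsubsection*{The story so far}

Hennessy and Milner~\cite{HM85} axiomatised bisimilarity over closed CCS terms using the expansion law, which is an infinite family of equations. Bergstra and Klop~\cite{BK84} replaced that family by finitely many axioms, at the price of two new operators, the left merge $\lm$ and the communication merge $\cm$. Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{AFIL09} later obtained a finite axiomatisation of the same language for open terms.

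Moller~\cite{Mo89,Mo90,Mo90a} showed that CCS by itself has no finite axiomatisation. It was then shown in~\cite{AFIL05} that adding Hennessy's merge~\cite{He88} does not help. These results led to the study in~\cite{ACFIL22} of an arbitrary de Simone operator $f$ for which the equation
\begin{equation}\label{eq:A}
x\pc y\approx f(x,y)+f(y,x) \tag{A}
\end{equation}
is sound. The negative theorem stated there also appears in the conference version~\cite{ACFIL21} and in the survey~\cite{AACIL21}. We know of no earlier correction or shorter proof.

\subsubsection*{Our contribution}

Consider the operator with the following rules, where $\alpha$ ranges over the visible actions:
\begin{equation}\label{eq:counter}
\SOS{x\mv{\tau}x'}{f(x,y)\mv{\tau}x'\pc y}\qquad
\SOS{y\mv{\alpha}y'}{f(x,y)\mv{\alpha}x\pc y'}\qquad
\SOS{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{f(x,y)\mv{\tau}x'\pc y'}\enspace.
\end{equation}
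It meets all three assumptions of~\cite{ACFIL22}. The term $f(x,\nil)$ keeps just the initial $\tau$-transitions of $x$, and $f(\nil,x)$ keeps just the visible ones. With these two filters one can take $f$ apart: modulo bisimilarity,
\[
x\cm y=f(f(f(\nil,x),y),\nil)\qquad\text{and}\qquad
x\lm y=f(f(f(x,\nil),y),\nil)+f(\nil,f(y,x))\enspace.
\]
So both operators of Bergstra and Klop are definable from $f$. We deduce that bisimilarity is finitely axiomatisable over CCS with this one operator, even for open terms (Theorem~\ref{thm:open}).

Theorem~\ref{thm:main} says that filtering of this kind is the only way in which the ground-complete form of the theorem can fail. Its negative half takes two short lemmas and one proposition. It uses neither saturated axiom systems, nor an operational semantics for open terms, nor unique parallel decomposition. It covers parallel composition and Hennessy's merge directly, so it does not appeal to the earlier negative results. We also confirm the conjecture of~\cite{ACFIL22} that their third assumption can be dropped.

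Several ingredients come from earlier work. We follow Moller in looking for an invariant of equational proofs, and in using a process so wide that a small term can produce it only through a variable. The description of the 81 operators (under the third assumption) and the elimination of $\pc$ are from~\cite{ACFIL22}. Our positive results adapt the axioms of~\cite{BK84} and the normal-form method of~\cite{AFIL09}.

\subsubsection*{Organisation of contents}

Sections~\ref{sec:back} and~\ref{sec:ass} fix the notation and the assumptions, and Section~\ref{sec:sem} lists the operators that meet them. The results are stated in Section~\ref{sec:main}. The negative one is proved in Sections~\ref{sec:prelim} and~\ref{sec:neg}, and the positive ones in Section~\ref{sec:pos}. Section~\ref{sec:concl} records what remains open.

\section{Background}\label{sec:back}

\subsubsection*{The language $\FCCS$}

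As in~\cite{ACFIL22}, the set of actions is $\Act=\{a,\bar a,\tau\}$. The actions $a$ and $\bar a$ are \emph{visible}, and $\bar{\bar a}=a$. We use $\alpha,\beta$ for visible actions and $\kappa,\mu,\nu$ for arbitrary ones. Terms are given by
\[
t::=\nil\;\mid\;x\;\mid\;\kappa.t\;\mid\;t+t\;\mid\;t\pc t\;\mid\;f(t,t)\enspace.
\]
Closed terms are called \emph{processes}. A \emph{tree} is a process without $\pc$ and $f$. We write $|t|$ for the number of operator symbols in $t$, and $\kappa$ for $\kappa.\nil$. We put $\kappa^0=\nil$, $\kappa^{i+1}=\kappa.\kappa^i$ and $\kappa^{\le n}=\kappa^1+\dots+\kappa^n$. For a condition $\varphi$, the expression $[\varphi]\,t$ denotes $t$ if $\varphi$ holds and $\nil$ otherwise.

\subsubsection*{Transitions and bisimilarity}

The CCS operators have their usual rules, namely the following and the symmetric versions of the middle two:
\[
\SOS{}{\kappa.x\mv{\kappa}x}\qquad
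\SOS{x\mv{\kappa}x'}{x+y\mv{\kappa}x'}\qquad
\SOS{x\mv{\kappa}x'}{x\pc y\mv{\kappa}x'\pc y}\qquad
\SOS{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{x\pc y\mv{\tau}x'\pc y'}\enspace.
\]
If $p\mv{\kappa}p'$, then $p'$ is a \emph{$\kappa$-derivative} of $p$ and $\kappa$ is an \emph{initial} of $p$, written $p\mv{\kappa}$. \emph{Bisimilarity} $\sim$ is the largest symmetric relation on processes such that, if $p\sim q$, every $\kappa$-derivative of $p$ is related to a $\kappa$-derivative of $q$. Modulo $\sim$, the operator $\pc$ is commutative and associative with unit $\nil$.

We write $\depth(p)$ for the supremum of the lengths of the transition sequences from $p$. Bisimilar processes have equal depth, and $\depth(p\pc q)=\depth(p)+\depth(q)$.

\subsubsection*{Equational logic}

An equation $t\approx u$ is \emph{sound} if $\sigma(t)\sim\sigma(u)$ for every closed substitution $\sigma$. A set $\E$ of sound equations is a \emph{complete} axiomatisation if every sound equation is derivable from it in equational logic. It is \emph{ground-complete} if every sound equation between processes is derivable.

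An equation $p\approx q$ between processes is derivable from $\E$ exactly when $p$ can be turned into $q$ by finitely many \emph{steps}. A step replaces a process $C[\sigma(t)]$ by $C[\sigma(u)]$, where $C$ is a context with one hole and $t\approx u$ or $u\approx t$ belongs to $\E$.

The following axioms prove every sound equation between trees~\cite{HM85}:
\[
\begin{array}{ll@{\qquad}ll}
\text{A1}&x+x\approx x & \text{A2}&x+y\approx y+x\\
\text{A3}&(x+y)+z\approx x+(y+z) & \text{A4}&x+\nil\approx x\enspace.
\end{array}
\]
In~\cite{ACFIL22} terms are identified modulo A2 and A3. This does not affect the existence of a finite axiomatisation.

\section{The simplifying assumptions}\label{sec:ass}

These are the assumptions of~\cite{ACFIL22}.

\begin{assumption}\label{ass:1}
The rules for $f$ are in de Simone format~\cite{dS85}. That is, each has the form
\begin{equation}\label{eq:rule}
\SOS{\{x_i\mv{\mu_i}y_i\mid i\in I\}}{f(x_1,x_2)\mv{\kappa}t}\qquad(I\subseteq\{1,2\})\enspace,
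\end{equation}
where $x_1,x_2,y_1,y_2$ are distinct, and the target $t$ contains only the variables $y_i$ with $i\in I$ and $x_i$ with $i\notin I$, each at most once.
\end{assumption}

This format makes $\sim$ a congruence.

\begin{assumption}\label{ass:2}
For some $J\subseteq\{x,y\}^2$ the equation $x\pc y\approx t_J(x,y)$ is sound, where $t_J(x,y)=\sum_{(z_1,z_2)\in J}f(z_1,z_2)$.
\end{assumption}

\begin{assumption}\label{ass:3}
The target of each rule for $f$ is a variable, or a single operator applied to variables.
\end{assumption}

Theorems~1 and~2 of~\cite{ACFIL22} assert that, under Assumptions~\ref{ass:1}--\ref{ass:3}, bisimilarity over $\FCCS$ has no finite complete axiomatisation and no finite ground-complete axiomatisation, respectively. From now on $f$ is required to satisfy only Assumptions~\ref{ass:1} and~\ref{ass:2}.

\section{The operational semantics of $f$}\label{sec:sem}

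\begin{definition}
A \emph{profile} is a triple $(L,R,S)$ with $L\cup R=\Act$ and $\emptyset\ne S\subseteq\{a,\bar a\}$. Its \emph{left}, \emph{right} and \emph{synchronisation rules} are
\[
\SOS{x\mv{\mu}x'}{f(x,y)\mv{\mu}x'\pc y}\qquad
\SOS{y\mv{\nu}y'}{f(x,y)\mv{\nu}x\pc y'}\qquad
\SOS{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{f(x,y)\mv{\tau}x'\pc y'}
\]
for $\mu\in L$, $\nu\in R$ and $\alpha\in S$.
\end{definition}

There are $3^3\cdot3=81$ profiles. Since $\pc$ is commutative, the rules of any profile make~\eqref{eq:A} sound, so they define an operator meeting all three assumptions. The converse holds too.

\begin{proposition}\label{prop:profile}
Every process has finite depth, and~\eqref{eq:A} is sound. Moreover, there is a profile whose rules give exactly the transitions of each process $f(p,q)$, up to bisimilarity of their targets.
\end{proposition}

\begin{proof}
Suppose that $J\subseteq\{(x,x),(y,y)\}$. Then each summand of $t_J(a,a)$ is a summand of $t_J(a,\nil)$ or of $t_J(\nil,a)$, both of which are bisimilar to $a$. So all derivatives of $t_J(a,a)$ are bisimilar to $\nil$, which is false for $a\pc a$. Hence $J$ contains $(x,y)$ or $(y,x)$, and therefore
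\begin{equation}\label{eq:sub}
\text{every transition of $f(p,q)$ is matched, up to $\sim$, by one of $p\pc q$.}
\end{equation}
In particular $\depth(f(p,q))\le\depth(p)+\depth(q)$, so all depths are finite by structural induction.

Consider a rule~\eqref{eq:rule}. Applying~\eqref{eq:sub} to $f(\nil,\nil)$ shows that $I\ne\emptyset$. Take any processes $p_1,p_2$, and let $e$ be the target $t$ with $p_i$ substituted for $x_i$ and $y_i$. Choose $N>\depth(e)+1$ and put
\[
q_i=\mu_i.p_i+\tau^N\quad(i\in I),\qquad q_i=p_i\quad(i\notin I)\enspace.
\]
The rule gives $f(q_1,q_2)\mv{\kappa}e$. By~\eqref{eq:sub}, the process $q_1\pc q_2$ has a $\kappa$-transition to a process bisimilar to $e$, whose depth is less than $N-1$. In that transition, each $q_i$ with $i\in I$ must move, and it must use its summand $\mu_i.p_i$.
\begin{itemize}
\item If $I=\{1,2\}$, the transition is a synchronisation. So $\kappa=\tau$, the actions $\mu_1,\mu_2$ are complementary, and $e\sim p_1\pc p_2$.
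\item If $I=\{i\}$, the choice $p_{3-i}=\nil$ shows that $\kappa=\mu_i$. A synchronisation would need $\kappa=\tau\ne\mu_i$. So, for every choice of $p_1,p_2$, the process $q_i$ moves alone and $e\sim p_1\pc p_2$.
\end{itemize}
Thus each rule acts as a left, right or synchronisation rule, and the rules determine sets $L$, $R$ and $S$.

If $(x,x)\in J$, then $f(p,p)$ is a summand of $t_J(p,\tau^N)\sim p\pc\tau^N$ for every $N$. All derivatives of that process have depth at least $N-1$, so $f(p,p)$ has no transitions. The same holds if $(y,y)\in J$. Hence every transition of $p\pc q$ is matched by $f(p,q)+f(q,p)$, and with~\eqref{eq:sub} this proves~\eqref{eq:A}. The instances $\kappa\pc\nil$ and $a\pc\bar a$ of~\eqref{eq:A} give $L\cup R=\Act$ and $S\neq\emptyset$.\qed
\end{proof}

In what follows, $(L,R,S)$ is the profile of $f$, and targets of transitions are read up to bisimilarity. Exchanging the two arguments of $f$ replaces the profile by its \emph{mirror image} $(R,L,\{\bar\alpha\mid\alpha\in S\})$. This exchange clearly preserves the existence of finite axiomatisations.

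\section{The main theorem and its proof strategy}\label{sec:main}

\begin{definition}
A profile is \emph{separating} if it or its mirror image satisfies
\begin{equation}\label{eq:sep}
L\cap R=\emptyset,\qquad \tau\in L,\qquad S\cap R\neq\emptyset\enspace.
\end{equation}
\end{definition}

Seven profiles satisfy~\eqref{eq:sep}: three with $R=\{a,\bar a\}$, and two each with $R=\{a\}$ and $R=\{\bar a\}$. With their mirror images, this makes 14 separating profiles.

\begin{theorem}\label{thm:main}
Let $f$ satisfy Assumptions~\ref{ass:1} and~\ref{ass:2}. Bisimilarity has a finite ground-complete axiomatisation over $\FCCS$ if and only if the profile of $f$ is separating.
\end{theorem}

In particular, the other 67 profiles admit no finite complete axiomatisation. The next result shows that the weaker of the two assertions in~\cite{ACFIL22} fails as well.

\begin{theorem}\label{thm:open}
For the operator defined by~\eqref{eq:counter}, bisimilarity has a finite complete axiomatisation over $\FCCS$.
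\end{theorem}

For the negative result we choose actions $\mu,\nu$ and consider the process $f(\mu,\nu^{\le n})$. Our invariant says that a term has a suitably placed occurrence of $f$ in which one argument can perform $\mu$ and the other $\nu$. In a term bisimilar to $f(\mu,\nu^{\le n})$, the latter argument has to be bisimilar to $\nu^{\le n}$. A small axiom can supply so many transitions only through a variable. By following that variable to the other side of the axiom, we find a new occurrence of the same kind.

\begin{remark}
The invariant of~\cite{ACFIL22} is that a term has a summand bisimilar to a given process. Its preservation is argued only for terms with no subterm $f(p,q)$ in which $p$ or $q$ is bisimilar to $\nil$. That restriction is justified there for operators that distribute over $+$ in one argument, but Sections~9--11 use it for the other operators too. For the operator~\eqref{eq:counter}, the sound equation $x\approx f(x,\nil)+f(\nil,x)$ splits the witness process of their Section~11 into its silent and its visible part, and so destroys the invariant. Our proof puts no restriction on subterms.
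\end{remark}

\section{Preliminary results}\label{sec:prelim}

Replacing every subterm $t\pc u$ by $f(t,u)+f(u,t)$ commutes with substitution and preserves soundness. It turns a derivation from $\E$ into a derivation from the translated axioms. In this section and the next we therefore treat $\pc$ as an abbreviation in axioms and derivations.

\begin{definition}
An occurrence of a subterm in a term is \emph{$\kappa$-active} if the path from the root to it passes through no prefix, enters a first argument of $f$ only if $\kappa\in L$, and enters a second argument of $f$ only if $\kappa\in R$. Its \emph{siblings} are the arguments that the path does not enter at the $f$-nodes it passes through.

The \emph{$\kappa$-width} of a process $p$ is the number of distinct depths of its $\kappa$-derivatives:
\[
\wid_\kappa(p)=\bigl|\{\depth(p')\mid p\mv{\kappa}p'\}\bigr|\enspace.
\]
A process $f(p_1,p_2)$ \emph{synchronises} if $p_1\mv{\beta}$ and $p_2\mv{\bar\beta}$ for some $\beta\in S$.
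\end{definition}

Widths are finite and invariant under bisimilarity, and $\wid_\kappa(\kappa^{\le n})=n$.

\begin{lemma}\label{lem:width}
\begin{enumerate}
\item\label{it:up} Let $q$ have a $\kappa$-active occurrence in a process $p$, with siblings $s_1,\dots,s_k$. If $q\mv{\kappa}r$, then $p\mv{\kappa}r\pc s_1\pc\cdots\pc s_k$. Consequently $\wid_\kappa(q)\le\wid_\kappa(p)$.
\item\label{it:down} Let $t$ be a term and $\sigma$ a closed substitution. If $\kappa=\tau$, assume that $\sigma(f(t_1,t_2))$ does not synchronise for any $\tau$-active subterm $f(t_1,t_2)$ of $t$. Then
\[
\wid_\kappa(\sigma(t))\le|t|+\sum_x\wid_\kappa(\sigma(x))\enspace,
\]
where the sum is over the $\kappa$-active occurrences of variables in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transition in~(\ref{it:up}) is obtained by induction on the length of the path. The inequality follows because the siblings add the same amount to the depth of every $r$.

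We prove~(\ref{it:down}) by induction on $t$. It is trivial for variables. The process $\nil$ and prefixed processes have width at most $1$, and width is subadditive over $+$. By hypothesis, each $\kappa$-transition of $\sigma(f(t_1,t_2))$ comes from a single $\kappa$-active argument $\sigma(t_i)$. The other argument adds a constant to the depth, so $\sigma(t_i)$ contributes $\wid_\kappa(\sigma(t_i))$ depths.\qed
\end{proof}

The next lemma has a counterpart in~\cite[Section~7]{ACFIL22}, for terms restricted as in the remark above.

\begin{lemma}\label{lem:var}
Let $t\approx u$ be sound and let $\alpha$ be visible. If a variable $x$ has an $\alpha$-active occurrence in $t$, then it has one in $u$.
\end{lemma}

\begin{proof}
Let $\sigma$ map $x$ to $\alpha^{\le|u|+1}$ and all other variables to $\nil$. By Lemma~\ref{lem:width}(\ref{it:up}), we have $\wid_\alpha(\sigma(u))=\wid_\alpha(\sigma(t))>|u|$. So the sum in Lemma~\ref{lem:width}(\ref{it:down}), applied to $u$, has a non-zero term. That term comes from an occurrence of $x$.\qed
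\end{proof}

\section{Negative result: the non-separating profiles}\label{sec:neg}

Assume that the profile of $f$ is not separating. We choose two actions $\mu,\nu$ and a meaning for the word \emph{active}.
\begin{description}
\item[Case I: $L\cap R\ne\emptyset$.] Take $\mu\in L\cap R$ and a visible $\nu\ne\mu$. Passing to the mirror image if necessary, assume that $\nu\in R$. Active means $\nu$-active.
\item[Case II: $L\cap R=\emptyset$.] Passing to the mirror image if necessary, assume that $\tau\in L$. Since~\eqref{eq:sep} fails, $S\subseteq L$. Take $\mu\in S$ and $\nu=\bar\mu$. Active means $\mu$-active. As $L\cap R=\emptyset$, this is the same as $\kappa$-active for any $\kappa\in L$.
\end{description}
In both cases $\mu\in L$, and $\nu$ is visible and different from $\mu$. Active occurrences are $\mu$-active, and Lemma~\ref{lem:var} applies to them.

For $n\ge1$, let $p_n=f(\mu,\nu^{\le n})$. Listing its transitions gives the sound equation
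\[
e_n\colon\quad p_n\;\approx\;\mu.\nu^{\le n}
\;+\;[\nu\in R]\sum_{i=0}^{n-1}\nu.(\mu\pc\nu^i)
\;+\;[\mu\in S\text{ and }\nu=\bar\mu]\sum_{i=0}^{n-1}\tau.\nu^i\enspace.
\]
We need three facts that can be read off from it.
\begin{description}
\item[(W1)] The only $\mu$-derivative of $p_n$ is $\nu^{\le n}$.
\item[(W2)] Every $\nu$-derivative of $p_n$ has the form $\mu\pc\nu^i$.
\item[(W3)] In Case II, the only visible initial of $p_n$ that lies in $L$ is $\mu$.
\end{description}

\begin{definition}
A process $f(q_1,q_2)$ is \emph{critical} if
\begin{itemize}
\item $q_1\mv{\mu}$ and $q_2\mv{\nu}$, or
\item $q_2\mv{\mu}$ and $q_1\mv{\nu}$, where $\mu\in R$ and $\nu\in L$.
\end{itemize}
\end{definition}

The second alternative can occur only in Case I.

\begin{proposition}\label{prop:step}
Let $t\approx u$ be sound, with $|t|<n$. Let $p=C[\sigma(t)]$ and $q=C[\sigma(u)]$ be processes bisimilar to $p_n$. If $p$ has an active critical subterm, then so does $q$.
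\end{proposition}

\begin{proof}
Fix an active occurrence of a critical subterm $c$ in $p$. Suppose that its root is a node of $C$. The same node is active in $q$, and its arguments there are bisimilar to those of $c$. So it is critical in $q$ too.

Otherwise $c$ lies within $\sigma(t)$, and the hole of $C$ is active. Suppose that $c$ lies within $\sigma(x)$, for an occurrence of a variable $x$ in $t$. Then that occurrence is active in $t$, and $c$ is active in $\sigma(x)$. By Lemma~\ref{lem:var}, $x$ has an active occurrence in $u$. So $c$ has an active occurrence in $q$.

It remains to consider $c=\sigma(f(t_1,t_2))$, where $f(t_1,t_2)$ is active in $t$. Let $\sigma(t_j)$ be the argument that performs $\nu$ in the definition of a critical process. The $\mu$-transition of the other argument lifts to $p$ by Lemma~\ref{lem:width}(\ref{it:up}). So (W1) gives
\[
\nu^{\le n}\sim\sigma(t_j)\pc d
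\]
for some $d$. The left-hand side has a visible transition to $\nil$. On the right, just one component makes this move, and the other must be bisimilar to $\nil$. Since $\sigma(t_j)\not\sim\nil$, we get $d\sim\nil$ and $\sigma(t_j)\sim\nu^{\le n}$.

Thus $\wid_\nu(\sigma(t_j))=n>|t_j|$. By Lemma~\ref{lem:width}(\ref{it:down}), some variable $x$ with a $\nu$-active occurrence in $t_j$ has a transition $\sigma(x)\mv{\nu}r$. By Lemma~\ref{lem:width}(\ref{it:up}), $r$ is a parallel component of a derivative of $\nu^{\le n}$, so it has no initial other than $\nu$. We now follow $x$ into $u$.

\smallskip\noindent\textsc{Case I.}
We have $\nu\in R$, and $\nu\in L$ if $j=1$. So $x$ is active in $t$, and hence in $u$ by Lemma~\ref{lem:var}. This gives an active occurrence of $\sigma(x)$ in $q$, with siblings $s_1,\dots,s_k$, say. By Lemma~\ref{lem:width}(\ref{it:up}) and (W2), for some $i$,
\[
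r\pc s_1\pc\cdots\pc s_k\sim\mu\pc\nu^i\enspace.
\]
So the left-hand side has a $\mu$-transition. It is not a transition of $r$. Nor is it a synchronisation: that would require $\mu=\tau$ and a component with initial $\bar\nu$, whereas $\tau\pc\nu^i$ has no such initial. Hence $s_m\mv{\mu}$ for some $m$.

Consider the $f$-node of which $s_m$ is an argument. It is active in $q$. Its other argument contains $\sigma(x)$ in a $\nu$-active position, and so can perform $\nu$. If that argument is the first one, then $\nu\in L$, because the path to $\sigma(x)$ enters it. Since $\mu\in R$, the node is critical.

\smallskip\noindent\textsc{Case II.}
Here $j=2$. For $N\ge1$, let $\sigma_N$ agree with $\sigma$, except that
\[
\sigma_N(x)=\sigma(x)+\nu^{\le N}\enspace.
\]
This changes neither the initials nor the $\tau$-width of the value of any variable. By structural induction, $\sigma_N(v)$ and $\sigma(v)$ have the same initials for every term $v$.

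In particular $\sigma_N(t_1)\mv{\mu}$, while $\wid_\nu(\sigma_N(t_2))\ge N$ by Lemma~\ref{lem:width}(\ref{it:up}). Since $\mu\in S$ and $\nu=\bar\mu$, the synchronisation rule shows that $\sigma_N(f(t_1,t_2))$ has $\tau$-width at least $N$. This subterm is $\tau$-active, so
\[
\wid_\tau(\sigma_N(u))=\wid_\tau(\sigma_N(t))\ge N\enspace.
\]
The bound in Lemma~\ref{lem:width}(\ref{it:down}) for $\tau$, $u$ and $\sigma_N$ does not depend on $N$. For large $N$ the hypothesis of that lemma must therefore fail. So some active subterm $f(u_1,u_2)$ of $u$ synchronises under $\sigma_N$, and hence under $\sigma$. That is, $\sigma(u_1)\mv{\beta}$ and $\sigma(u_2)\mv{\bar\beta}$ for some $\beta\in S\subseteq L$.

Now $\sigma(u_1)$ is $\beta$-active in $q$, so $q\mv{\beta}$, and (W3) gives $\beta=\mu$. Thus $\sigma(f(u_1,u_2))$ is an active critical subterm of $q$.\qed
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}, ``only if''.}
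Let $\E$ be a finite set of sound equations, and let $n\ge1$ exceed the size of every term in $\E$. The process $p_n$ is an active critical subterm of itself. Every process obtained from $p_n$ by steps of $\E$ is bisimilar to $p_n$, so by Proposition~\ref{prop:step} it has an active critical subterm. The right-hand side of $e_n$ has none, since all its occurrences of $f$ lie under prefixes. Hence $e_n$ is not derivable from $\E$.\qed

\section{Positive results: the separating profiles}\label{sec:pos}

\subsection{Closed terms}

Assume that~\eqref{eq:sep} holds. We introduce the abbreviations
\[
\begin{array}{c}
\pi_L(x)=f(x,\nil),\qquad \pi_R(x)=f(\nil,x),\\[1mm]
G(x,y)=\pi_L(f(x,y)),\qquad H(x,y)=\pi_R(f(x,y)),\\[1mm]
x\cm y=G(\pi_R(x),y)+G(\pi_R(y),x)\enspace.
\end{array}
\]
The processes $\pi_L(p)$ and $\pi_R(p)$ have just the transitions of $p$ with labels in $L$ and in $R$, respectively. Since $L\cap R=\emptyset$ and $\tau\in L$, the process $G(p,q)$ has the transitions of $f(p,q)$ given by the left and synchronisation rules. Likewise, $H(p,q)$ has those given by the right rules.

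No left rule applies to $\pi_R(p)$. So $G(\pi_R(p),q)$ has just the synchronisations in which $p$ performs an action of $S\cap R$. This set contains $a$ or $\bar a$, so $p\cm q$ has exactly the synchronisations of $p\pc q$. In other words, $\cm$ is the communication merge. These descriptions show that the equations in Table~\ref{tab:ground} are sound.

\begin{table}[t]
\[
\begin{array}{ll@{\qquad}ll}
\text{P}& x\pc y\approx f(x,y)+f(y,x) & \text{F}& f(x,y)\approx G(x,y)+H(x,y)\\[1mm]
\text{G1}& G(\nil,y)\approx\nil & \text{G2}& G(x+x',y)\approx G(x,y)+G(x',y)\\
\text{G3}& \multicolumn{3}{l}{G(\kappa.x,y)\approx[\kappa\in L]\,\kappa.(x\pc y)+[\kappa\in S]\,(\kappa.x\cm y)}\\[1mm]
\text{H1}& H(x,\nil)\approx\nil & \text{H2}& H(x,y+y')\approx H(x,y)+H(x,y')\\
\text{H3}& \multicolumn{3}{l}{H(x,\kappa.y)\approx[\kappa\in R]\,\kappa.(x\pc y)}\\[1mm]
\text{C1}& \nil\cm y\approx\nil & \text{C2}& (x+x')\cm y\approx x\cm y+x'\cm y\\
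\text{C3}& x\cm y\approx y\cm x & \text{C4}& \kappa.x\cm\kappa'.y\approx[\{\kappa,\kappa'\}=\{a,\bar a\}]\,\tau.(x\pc y)
\end{array}
\]
\caption{Axioms for a profile satisfying~\eqref{eq:sep}, with $\kappa,\kappa'\in\Act$.}\label{tab:ground}
\end{table}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}, ``if''.}
Take A1--A4 and the finitely many equations of Table~\ref{tab:ground}. We claim that, for trees $p$ and $q$, both $f(p,q)$ and $p\pc q$ are provably equal to trees. The proof is by induction on $\depth(p)+\depth(q)$.

By F and the G-, H- and C-axioms, $f(p,q)$ is provably equal to a possibly empty sum of terms $\kappa.(p'\pc q')$. Here $p'$ and $q'$ are trees with a smaller sum of depths, so the induction hypothesis applies to each $p'\pc q'$. The same holds for $f(q,p)$, and P then deals with $p\pc q$.

By the claim and structural induction, every process is provably equal to a tree. Bisimilar trees are provably equal by A1--A4.\qed

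\subsection{Open terms}

Now let $f$ be the operator~\eqref{eq:counter}, so that $L=\{\tau\}$ and $R=S=\{a,\bar a\}$. Put
\[
x\lm y=G(\pi_L(x),y)+H(y,x)\enspace.
\]
The process $\pi_L(p)$ cannot synchronise. So the transitions of $p\lm q$ are exactly $p\lm q\mv{\kappa}p'\pc q$ for $p\mv{\kappa}p'$, and $\lm$ is the left merge.

We call the terms $\alpha$ and $\pi_R(x)$ \emph{visible heads}. We call the terms $\tau$, $\pi_L(x)$, $\pi_R(x)\cm\alpha$ and $\pi_R(x)\cm\pi_R(y)$ \emph{silent heads}. Closed instances of visible heads have only visible initials, and those of silent heads have none.

Let $\E_0$ consist of A1--A4, C1--C3 and the equations in Table~\ref{tab:open}. Up to renaming of variables there are finitely many heads, so we may take $\E_0$ to be finite. Each equation is sound, as one sees by comparing the transitions of its two sides.

\begin{table}[t]
\[
\begin{array}{ll}
\text{B1}& x\approx\pi_L(x)\lm\nil+\pi_R(x)\lm\nil,\qquad \kappa.x\approx\kappa\lm x\\
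\text{B2}& x\pc y\approx x\lm y+y\lm x+x\cm y\\
\text{B3}& f(x,y)\approx\pi_L(x)\lm y+\pi_R(y)\lm x+x\cm y\\
\text{B4}& \nil\lm y\approx\nil,\qquad (x+x')\lm y\approx x\lm y+x'\lm y,\qquad (x\lm y)\lm z\approx x\lm(y\pc z)\\
\text{B5}& (x\lm y)\cm(x'\lm y')\approx(x\cm x')\lm(y\pc y')\\
\text{B6}& \pi(\nil)\approx\nil,\qquad\pi(x+y)\approx\pi(x)+\pi(y),\qquad\pi(x\lm y)\approx\pi(x)\lm y\\
\text{B7}& \pi_L(h)\approx\nil,\qquad\pi_R(h)\approx h\qquad\text{($h$ a visible head)}\\
\text{B8}& \pi_L(h)\approx h,\qquad\pi_R(h)\approx\nil,\qquad h\cm z\approx\nil\qquad\text{($h$ a silent head)}\\
\text{B9}& \alpha\cm\alpha\approx\nil,\qquad\alpha\cm\bar\alpha\approx\tau
\end{array}
\]
\caption{Axioms for the operator~\eqref{eq:counter}, with $\pi\in\{\pi_L,\pi_R\}$.}\label{tab:open}
\end{table}

A \emph{normal form} is a finite sum $\sum_ih_i\lm N_i$, in which each $h_i$ is a head and each $N_i$ is a normal form. The empty sum is $\nil$ and has \emph{height} $0$. Any other normal form has height one more than the greatest height of its $N_i$.

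\begin{lemma}\label{lem:nf}
Every term is provably equal from $\E_0$ to a normal form.
\end{lemma}

\begin{proof}
For heads $h,h'$, the axioms B7--B9 and C3 equate each of $\pi_L(h)$, $\pi_R(h)$ and $h\cm h'$ with a head or with $\nil$. Let $M=\sum_ih_i\lm M_i$ and $N=\sum_jh'_j\lm N_j$ be normal forms. By B4 and B6, the terms $\pi_L(M)$ and $\pi_R(M)$ have normal forms. Furthermore, $\E_0$ proves
\[
M\lm N\approx\sum_ih_i\lm(M_i\pc N),\qquad
M\cm N\approx\sum_{i,j}(h_i\cm h'_j)\lm(M_i\pc N_j)\enspace.
\]
Together with B2, these show that $M\lm N$, $M\cm N$ and $M\pc N$ have normal forms, by simultaneous induction on the sum of the heights of $M$ and $N$. By B3, so does $f(M,N)$. The lemma follows by structural induction, with B1 for variables and prefixes.\qed
\end{proof}

A process $p\not\sim\nil$ is \emph{prime} if $p\sim q\pc r$ implies $q\sim\nil$ or $r\sim\nil$. We use the unique decomposition theorem~\cite{Mo89,MM93,LvO05}: \emph{every finite CCS process is bisimilar to a parallel composition of primes, and these are unique up to order and bisimilarity.} It applies here because every process is bisimilar to a tree.

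\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:open}.}
By Lemma~\ref{lem:nf}, it suffices to derive every sound equation $M_0\approx N_0$ between normal forms. Let $\mathcal N$ be the least set that contains $M_0$ and $N_0$, and contains each $N_i$ whenever it contains $\sum_ih_i\lm N_i$. Choose $k$ such that every member of $\mathcal N$ has at most $k$ summands.

For each variable $x$ and action $\kappa$, choose a \emph{marker} $d_{x,\kappa}=a^{\le m}$ with $m>2k$, using a different $m$ for each pair $(x,\kappa)$. Markers are pairwise non-bisimilar. They are prime, since each has a visible transition to $\nil$. Put $\sigma(x)=\sum_{\kappa\in\Act}\kappa.d_{x,\kappa}$. The transitions of the instantiated heads are as follows, where $\beta$ ranges over $\{a,\bar a\}$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\text{head }h&\text{label}&\text{target from }\sigma(h)\\\hline
\kappa&\kappa&\nil\\
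\pi_L(x)&\tau&d_{x,\tau}\\
\pi_R(x)&\beta&d_{x,\beta}\\
\pi_R(x)\cm\alpha&\tau&d_{x,\bar\alpha}\\
\pi_R(x)\cm\pi_R(y)&\tau&d_{x,\beta}\pc d_{y,\bar\beta}
\end{array}
\]
Each head has one or two transitions. The label of any one of them, together with the multiset of markers in its target, determines the head up to C3.

The transitions of $\sigma(h\lm N)$ are those of $\sigma(h)$, with $\sigma(N)$ put in parallel with the target. Hence $\wid_a(\sigma(N))\le2k$ for all $N\in\mathcal N$. A process with a marker as a parallel component has $a$-width greater than $2k$. So no marker is a prime factor of $\sigma(N)$, for any $N\in\mathcal N$.

We show that $\sigma(M)\sim\sigma(N)$ implies $\E_0\vdash M\approx N$ for all $M,N\in\mathcal N$, by induction on the sum of their heights. Let $h\lm M'$ be a summand of $M$, and take a transition of $\sigma(h\lm M')$. It is matched by a transition of $\sigma(h'\lm N')$, for some summand $h'\lm N'$ of $N$. By unique decomposition, the two targets contain the same multiset of markers, and $\sigma(M')\sim\sigma(N')$. Therefore $h\approx h'$ is derivable, and so is $M'\approx N'$ by the induction hypothesis.

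Thus each summand of $M$ is provably equal to a summand of $N$, and symmetrically. Now A1--A4 give $M\approx N$. In particular, $\E_0\vdash M_0\approx N_0$.\qed

\section{Conclusions}\label{sec:concl}

Over the actions $a$, $\bar a$ and $\tau$, one auxiliary binary operator suffices for a finite axiomatisation of parallel composition. The ground-complete form of the theorem in~\cite{ACFIL22} holds for exactly the 67 non-separating profiles, and for those it needs only the first two assumptions.

For open terms, we have treated the non-separating profiles and the operator~\eqref{eq:counter}, and hence also its mirror image. We have not determined whether the other twelve separating profiles have finite complete axiomatisations. It would also be interesting to extend the classification to larger sets of actions and to rule formats beyond de Simone's.

\end{document}
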